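# Nested Distance Distributions for comparing all periodic crystals in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A crystal is modeled by a periodic set of atomic centers, considered up to isometry. Comparing crystals requires an invariant that separates all non-isometric sets, together with a fast metric that is stable under noise. The Pointwise Distance Distribution separates only generic crystals. The complete isoset has a metric that is only known to be approximable in polynomial time.

We define the Nested Distance Distribution and prove that it determines every periodic point set in any dimension. It uses only distances below a cutoff, which can be any multiple $\lambda>2$ of the covering radius. No multiple below 2 works. For a fixed dimension and a bounded ratio of covering and packing radii, a crystal with $m$ points in a unit cell is encoded and reconstructed in time $O(m\log m)$. A Lipschitz continuous metric on these invariants is computed exactly in time $O(m\log^2 m)$. A small value of this metric certifies that one crystal is a slightly strained copy of the other.

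We also show that colors attached to pairs of atoms suffice for completeness in every dimension. Scalar features of single atoms do not suffice in $\mathbb R^n$ for $n\ge2$, even with all correlations of $n$ neighbors and unlimited message passing.

**Key words.** periodic point set, Delone set, complete invariant, Lipschitz metric, color refinement

**MSC codes.** 52C25, 68U05, 74E15

## 1. Introduction: motivations, problem statement, and contributions

One crystal can be recorded by infinitely many unit cells, and an arbitrarily small displacement of atoms can enlarge its smallest cell by any integer factor. Widdowson and Kurlin [1] avoid cells by listing the distances from each atom to its nearest neighbors. Their Pointwise Distance Distribution (PDD) is continuous and quickly computable, so a large distance between PDDs proves that two crystals differ. A zero distance does not prove that they coincide. This paper obtains both implications in near-linear time.

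**Definition 1.1** (Delone sets and periodic sets). The *packing radius* $r(S)$ of $S\subset\mathbb R^n$ is half the infimum of distances between its distinct points. The *covering radius* is $R(S)=\sup_x\operatorname{dist}(x,S)$. The set is *Delone* if $r(S)>0$ and $R(S)<\infty$. It is *periodic* if $S=M+\Lambda$ for a lattice $\Lambda$ of rank $n$ and a *motif* $M$ of $m\ge1$ points in a unit cell.

Every periodic set is Delone. The radius $R(S)$ measures the largest void between atoms, not the size of a cell. We write $\bar B(x,\rho)$ for a closed ball.

**Definition 1.2** (perturbation and strain). A set $Q$ is an *$\varepsilon$-perturbation* of $S$ if some bijection $S\to Q$ moves every point by at most $\varepsilon$. A homeomorphism $F$ of $\mathbb R^n$ has *strain* at most $\eta<1$ if, for all $x,y$,
$$(1-\eta)|x-y|\le|F(x)-F(y)|\le(1+\eta)|x-y|.$$

The problem below is the periodic case of the geo-mapping problem [1, Problem 1.6], in the form of [2, Problem 1.2]. It replaces polynomial time with the near-linear time that [1] sets as its main challenge, and it adds condition (e).

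**Problem 1.3** (geo-mapping in near-linear time). Find an invariant $I$ of periodic sets in $\mathbb R^n$ and a metric $d$ on its values with the following properties.

(a) **Completeness**: $I(S)=I(Q)$ exactly when $S,Q$ are isometric.

(b) **Reconstruction**: a cell and a motif of $S$ can be recovered from $I(S)$, up to isometry.

(c) **Lipschitz continuity**: an $\varepsilon$-perturbation changes $I$ by at most a fixed multiple of $\varepsilon$.

(d) **Computability**: the invariant, the exact metric, and the reconstruction take near-linear time in $m$.

(e) **Inverse continuity**: if $I(Q)$ is close to $I(S)$, then $Q$ is obtained from $S$ by a small strain.

We count arithmetic operations on real numbers, including square roots and integer parts. The input is a motif and a Minkowski-reduced basis. Running times hide factors that depend on $n$ and on the fixed parameters $h,\lambda$ below, and that are polynomial in $R(S)/r(S)$. The running time of the PDD in [1] also involves geometric parameters.

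**Contributions.** The main result solves Problem 1.3 with no assumption of general position.

**Theorem 1.4** (main theorem). *Fix $n\ge1$ and $\lambda>2$. The Nested Distance Distribution $\mathrm{NDD}$ of order $n+1$ with the cutoff $\lambda R(S)$, and the gap metric $d$, satisfy the following for all periodic sets $S,Q\subset\mathbb R^n$.*

*(a) $\mathrm{NDD}(S)=\mathrm{NDD}(Q)$ if and only if $S,Q$ are isometric.*

*(b) $S$ can be reconstructed from $\mathrm{NDD}(S)$ alone.*

*(c) $d$ satisfies all metric axioms, and $d(S,Q)\le\lambda\varepsilon$ for any $\varepsilon$-perturbation $Q$ of $S$.*

*(d) For motifs of at most $m$ points, the invariant and the reconstruction take time $O(m\log m)$. The exact value of $d$ takes time $O(m\log^2m)$.*

*(e) Let $\lambda\ge11$ and let $S$ have $m$ motif points. If $d(S,Q)\le cR(S)/m$, then a homeomorphism of strain at most $Cm\,d(S,Q)/R(S)$ maps $S$ onto $Q$. The constants $c,C>0$ depend only on $n$, $\lambda$, and $R(S)/r(S)$.*

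The main new tool is the metric. It rounds distances only inside gaps where neither crystal has any distance. This reduces a continuous comparison to $O(\log m)$ discrete tests, none of which needs a common supercell or a search over rotations.

We also determine how much information completeness needs. The threshold 2 for $\lambda$ is sharp (Example 5.3). With a larger cutoff that is still independent of $m$, order 2 suffices in every dimension (Theorem 5.5). Order 1 fails in a strong sense (Theorem 5.6).

## 2. Review of rigorous approaches to comparing periodic sets

**Continuous invariants of crystals.** The PDD determines a distance-generic periodic set when its lattice and motif size are also given [1]. The required number of neighbors grows with $m$, and the Earth Mover's Distance on PDDs takes time $O(m^3\log m)$. Density functions [3] and higher-order PDDs [2] were proved complete in general position. The isoset [4] is complete, but its metric has only an approximation algorithm [5]. According to [2], conditions (a)–(d) were open even for $n=1$ and polynomial time.

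**Local descriptions.** Recovering a crystal from overlapping local pieces goes back to the local theory of Delone sets [6, 7]. Our finite table of colors resembles the symbols used by Dress to encode periodic tilings [8]. Those symbols are discrete, and a Delaunay tiling can change under arbitrarily small noise. We therefore use Delaunay cells in proofs and in reconstruction, but color all short tuples of points.

**Weisfeiler–Leman tests.** Our colors are a local form of the Weisfeiler–Leman test; see [9] for local variants on graphs. Tuples of $n-1$ points suffice for finite clouds in $\mathbb R^n$ when all distances are available [10]; see also the complete invariants in [11]. For finite clouds the order must grow linearly with $n$. This follows from [12], because any graph on $n+1$ vertices can be encoded by a two-distance set in $\mathbb R^n$.

Continuous versions of these tests have been built from optimal transport [13]. Our use of gaps is closer in spirit to the stability of single-linkage clustering [14]. Labeling points by a generic distant point, as in Theorem 5.5, is related to the use of generic dual vectors for lattice isomorphism [15].

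**Atom-centered descriptors.** Different environments of a single atom can share their power spectrum or bispectrum [16], and even all correlations of seven neighbors [17]. Domina and Ceriotti [17] recall the question of whether such a degeneracy can occur at every atom of a structure. They report that this was known only for pair distances [18]. Theorem 5.6 gives such crystals. Its parity mechanism is related to [12], and its planar case is a pair of even and odd textures in the sense of [19].

## 3. The Nested Distance Distribution and its computation

Fix an integer *order* $h\ge1$ and a real $\lambda>0$. We define colors for an arbitrary rounding of distances, because the metric will use many roundings.

**Definition 3.1** (cuts, labels, and states). Let $T\subset(0,\infty)$ be a bounded set of *cuts*. The *label* of a number $x\ge0$ is $[x]=\{t\in T\mid t\le x\}$. The number $x$ is *short* if $x<t$ for some $t\in T$.

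A *state* of a Delone set $S$ is a tuple $\sigma=(p_1,\dots,p_h)\in S^h$ such that $|p_i-p_j|$ is short for all $i,j$. Repeated points are allowed. A *neighbor* of $\sigma$ is a point $y\in S$ for which some $|y-p_i|$ is short. The tuple $\sigma[i\leftarrow y]$ is obtained by replacing $p_i$ with $y$.

**Definition 3.2** (colors and NDD). Let $c_0(\sigma)$ be the matrix of labels $[\,|p_i-p_j|\,]$. Let $c_{k+1}(\sigma)$ consist of $c_k(\sigma)$ and the multiset, over all neighbors $y$, of the *rows*
$$\big([\,|y-p_1|\,],\dots,[\,|y-p_h|\,];\ c_k(\sigma[1\leftarrow y]),\dots,c_k(\sigma[h\leftarrow y])\big).$$
A tuple that is not a state contributes a blank symbol. The *color* of $\sigma$ is the sequence $(c_k(\sigma))_{k\ge0}$. Let $\mathcal C_T(S)$ be the set of colors of all states of $S$.

For the *cutoff* $L(S)=\lambda R(S)$, the *Nested Distance Distribution* is
$$\mathrm{NDD}(S)=\big(L(S),\ \mathcal C_{(0,L(S))}(S)\big).$$

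For $T=(0,L)$, the label of $x$ is equivalent to the *truncated distance* $\min\{x,L\}$. If also $h=1$, then $c_1(p)$ is the row of $p$ in the PDD, cut off at $L$. We write $\sigma\sim\sigma'$ for states of equal color, possibly in different sets.

**Lemma 3.3** (properties of colors).

*(a) If $\sigma\sim\sigma'$, there is a bijection $y\mapsto y'$ between their neighbors that preserves the labels of distances to corresponding points of $\sigma,\sigma'$. It satisfies $\sigma[i\leftarrow y]\sim\sigma'[i\leftarrow y']$ whenever either tuple is a state. We call $y'$ the partner of $y$.*

*(b) If $\mathcal C_T(S)=\mathcal C_T(Q)$ and $T'\subset T$, then $\mathcal C_{T'}(S)=\mathcal C_{T'}(Q)$.*

*(c) A bijection $S\to Q$ that preserves the labels of all distances preserves colors. In particular, $\mathrm{NDD}$ is an isometry invariant.*

*(d) The relation $\sigma\sim\sigma'$ is preserved when both tuples are reordered in the same way.*

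*Proof.* (a) The equality $c_{k+1}(\sigma)=c_{k+1}(\sigma')$ gives a bijection matching the rows at all levels up to $k$. There are finitely many bijections, so one of them works for all $k$.

(b) The $T'$-label of a number is the intersection of its $T$-label with $T'$. Hence the $T$-labels tell which states and neighbors remain for $T'$. By induction on $k$, the $T'$-color of a remaining state is obtained from its $T$-color by a rule that does not depend on the set.

Parts (c) and (d) follow directly by induction on $k$. ∎

A periodic set has finitely many colors, since translated states have equal colors. We store its NDD as a *table*. For each color, the table lists $c_0$ and the rows, with pointers to other colors. This is well defined by Lemma 3.3(a).

A partition of a directed graph is *stable* if any two nodes of one class have equally many out-neighbors in every class. The following result is known [20, 21].

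> **Color refinement.** For a directed graph with $V$ nodes and $E$ arcs, the coarsest stable refinement of a given partition can be computed in time $O((V+E)\log V)$.

**Theorem 3.4** (NDD complexity). *Let $S,Q$ have motifs of at most $m$ points.*

*(a) The table of $S$ has size $O(m)$ and is computable in time $O(m\log m)$.*

*(b) Given both tables and a set $T$ of $O(m)$ cuts below both cutoffs, one can test whether $\mathcal C_T(S)=\mathcal C_T(Q)$ in time $O(m\log m)$.*

*Proof.* (a) Put $r=r(S)$ and $R=R(S)$. A ball of radius $\rho$ contains at most $(\rho/r+1)^n$ points of $S$. All heights of a reduced cell are at least a constant multiple of $r$. So, for $\rho=O(R)$, the points within $\rho$ of the motif lie in $O(1)$ translates of the cell. Sorting them into a cubic grid of side $\rho$ finds all neighbors within $\rho$ in time $O(m\log m)$.

To find $R$, start from the radius $\rho$ of a ball whose volume is the cell volume divided by $m$. Then $r\le\rho\le R$. For each motif point $p$, compute its Voronoi domain using only neighbors within $\rho$. Double $\rho$ until each such domain lies in its ball $\bar B(p,\rho/2)$, which happens once $\rho\ge2R$. These are then the true Voronoi domains, and their farthest vertices give $R$.

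Now build a graph whose nodes are the states $\sigma$, the pairs $(\sigma,y)$, and the triples $(\sigma,y,i)$, all modulo $\Lambda$, where $y$ is a neighbor of $\sigma$. Its arcs are
$$\sigma\to(\sigma,y)\to(\sigma,y,i)\to\sigma[i\leftarrow y],$$
where the last arc is present only if its end is a state. Partition the three kinds of nodes by $c_0(\sigma)$, by the labels of distances from $y$, and by $i$, respectively.

This graph has size $O(m)$. Passing along three arcs gives one step of Definition 3.2. Hence the classes of states in the coarsest stable refinement are the colors.

(b) Build the same graph from each table, with a node for every color, row, and pointer. Replace distances with their ranks among the cuts, and delete the states and neighbors that do not remain for $T$. As in Lemma 3.3(b), this graph produces the $T$-colors. Refine the disjoint union of the two graphs, and check that every class of states meets both. ∎

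## 4. The Lipschitz continuous gap metric on invariants

Rounding at fixed cuts is discontinuous, because a distance can cross a cut. We give each cut a weight that vanishes when a distance reaches it. All sets in this section are periodic.

**Definition 4.1** (gap metric). Put
$$D(S)=\{|p-q|:p,q\in S\}\cup[L(S),\infty),\qquad w_S(t)=\operatorname{dist}(t,D(S)).$$
For two sets $S,Q$ and a number $\tau\ge0$, put
$$H=\sup_{t\ge0}|w_S(t)-w_Q(t)|,\qquad T(\tau)=\{t>0\mid w_S(t)+w_Q(t)>\tau\}.$$
Call $\tau$ *admissible* if $\tau\ge H$ and $\mathcal C_{T(\tau)}(S)=\mathcal C_{T(\tau)}(Q)$. The *gap metric* $d(S,Q)$ is the infimum of all admissible $\tau$.

The set $D(S)$ consists of a ray and $O(m)$ points, including 0, and can be read from the table. The number $H$ is the Hausdorff distance between $D(S)$ and $D(Q)$. A large $\tau$ is admissible, because $T(\tau)$ and both sets of colors are then empty.

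**Example 4.2** (equal distances in different orders). Let $S,Q\subset\mathbb R$ have periodically repeated spacings $(1,1+\varepsilon)$ and $(1,1,1+\varepsilon)$, where $0<\varepsilon<\frac13$. For $\lambda=3$ we have $D(S)=D(Q)$, so $H=0$. If $\tau<\varepsilon$, then $T(\tau)$ has a cut between $1$ and $1+\varepsilon$. The colors then detect a point of $Q$ with two neighbors at distance 1. If $\tau\ge\varepsilon$, an order-preserving bijection keeps all labels. Hence $d(S,Q)=\varepsilon$.

**Theorem 4.3** (metric axioms and exact computation). *The infimum in Definition 4.1 is attained, and $d$ is a metric on the values of $\mathrm{NDD}$. It is computable from two tables of size $O(m)$ in time $O(m\log^2m)$.*

*Proof.* Let $\tau\ge H$. If $w_S(t)=0$ or $w_Q(t)=0$, then $w_S(t)+w_Q(t)\le H$. So $T(\tau)$ avoids $D(S)\cup D(Q)$ and lies below both cutoffs. By Lemma 3.3(b), $d$ depends only on the two invariants. By the same lemma, any number larger than an admissible one is admissible.

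*Computation.* The complement of $D(S)\cup D(Q)$ in $[0,\infty)$ consists of $O(m)$ bounded open intervals, which we call *gaps*. The *height* of a gap is the supremum of $w_S+w_Q$ on it. A gap meets $T(\tau)$ exactly when its height exceeds $\tau$.

All cuts in one gap split the distances of $S$ and $Q$ in the same way. So we may replace $T(\tau)$ with the midpoints of all gaps of height greater than $\tau$. It follows that the least admissible number exists, and that it is either $H$ or a height.

On each gap, each of $w_S,w_Q$ has at most two linear pieces. After sorting, we find $H$ and all heights in linear time. A binary search among these candidates makes $O(\log m)$ calls to Theorem 3.4(b).

*Coincidence and symmetry.* Symmetry is clear, and equal invariants give $d=0$ by Lemma 3.3(b). If $d(S,Q)=0$, then $D(S)=D(Q)$, so $L(S)=L(Q)$. The set $T(0)$ meets every gap, so its labels are equivalent to truncated distances. Hence $\mathrm{NDD}(S)=\mathrm{NDD}(Q)$.

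*Triangle inequality.* Let $\tau_1=d(S,P)$ and $\tau_2=d(P,Q)$, with the corresponding sets of cuts $T_1,T_2$. Then $|w_S-w_Q|\le\tau_1+\tau_2$. If $w_S(t)+w_Q(t)>\tau_1+\tau_2$, then
$$w_S(t)+w_P(t)\ge w_S(t)+w_Q(t)-\tau_2>\tau_1,$$
and similarly $w_P(t)+w_Q(t)>\tau_2$. So the set $T=T(\tau_1+\tau_2)$ for the pair $S,Q$ lies in $T_1\cap T_2$. Lemma 3.3(b) gives $\mathcal C_T(S)=\mathcal C_T(P)=\mathcal C_T(Q)$, so $\tau_1+\tau_2$ is admissible. ∎

**Theorem 4.4** (Lipschitz continuity). *Let $\lambda\ge2$.*

*(a) If $Q$ is an $\varepsilon$-perturbation of $S$, then $d(S,Q)\le\lambda\varepsilon$.*

*(b) If $Q=F(S)$ for a homeomorphism of strain at most $\eta$, then $d(S,Q)\le\eta\lambda R(S)$.*

*Proof.* Suppose that a bijection $f:S\to Q$ has the following property: for all $p,q\in S$, the numbers
$$x=\min\{|p-q|,L(S)\},\qquad x'=\min\{|f(p)-f(q)|,L(Q)\}$$
differ by at most $\delta$. We claim that $d(S,Q)\le\delta$.

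Some pair is beyond the cutoff in both sets, so $|L(S)-L(Q)|\le\delta$. It follows that $H\le\delta$. Suppose that a cut $t\in T(\delta)$ separates $|p-q|$ from $|f(p)-f(q)|$. Since $t$ is below both cutoffs, it lies between $x\in D(S)$ and $x'\in D(Q)$. Then $w_S(t)+w_Q(t)\le|x-x'|\le\delta$, a contradiction. So $f$ preserves labels, and $\delta$ is admissible by Lemma 3.3(c).

An $\varepsilon$-perturbation changes distances by at most $2\varepsilon$ and the covering radius by at most $\varepsilon$. So we can take $\delta=\lambda\varepsilon$ in (a). In (b), all distances and the covering radius are multiplied by factors in $[1-\eta,1+\eta]$. So we can take $\delta=\eta L(S)$. ∎

## 5. Completeness of Nested Distance Distributions

We recall the Delaunay tiling of a Delone set $S$ with $R=R(S)$. A sphere is *empty* if no point of $S$ lies strictly inside it, so its radius is at most $R$. The points of $S$ on an empty sphere span a *cell* if their convex hull has dimension $n$. The cells form a locally finite face-to-face tiling of $\mathbb R^n$ with the vertex set $S$. In particular, $S\cap\bar B(p,2R)$ affinely spans $\mathbb R^n$ for each $p\in S$, and any two points of $S$ are joined by a chain in $S$ with steps at most $2R$.

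A *frame* is an affinely independent tuple of $n+1$ points of $S$. It is a *Delaunay frame* if its circumsphere is empty. Two frames are *adjacent* if they differ in one position.

From any Delaunay frame, we can reach some ordering of any other by steps between adjacent Delaunay frames. Within one cell, this is the exchange property of affine bases. To cross a facet, use $n$ affinely independent vertices of that facet and one further vertex on each side.

**Lemma 5.1** (no folding). *Let $L>2R$, and let $\sigma$ and $\sigma[i\leftarrow y]$ be adjacent Delaunay frames. No other point of $\mathbb R^n$ has the same distances, truncated at $L$, to the points of $\sigma$ as $y$ does.*

*Proof.* The distances from $y$ to the $n$ common points are at most $2R$, so they are not truncated. They determine $y$ up to reflection in the hyperplane $\Pi$ through these points. Denote the two candidates by $y^+,y^-$, where $y^+$ is on the same side as the remaining point $p_i$ of $\sigma$.

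Each of $p_i,y^+$ lies on a sphere of radius at most $R$ through the $n$ common points. The two balls have the same intersection with $\Pi$, so their parts on this side of $\Pi$ are nested. One ball therefore contains both points, and $|p_i-y^+|\le2R<L$. Since $|p_i-y^-|>|p_i-y^+|$, the candidates have different truncated distances to $p_i$. ∎

**Theorem 5.2** (completeness). *Let $S,Q\subset\mathbb R^n$ be Delone sets, $h=n+1$, and $T=(0,L)$ with $L>2\max\{R(S),R(Q)\}$. If a Delaunay frame $\sigma$ of $S$ has the same color as a state $\sigma'$ of $Q$, then the isometry $g$ taking $\sigma$ to $\sigma'$ maps $S$ onto $Q$. Hence $\mathrm{NDD}$ of order $n+1$ is complete for every $\lambda>2$.*

*Proof.* All distances in $\sigma$ are below $L$, so $g$ exists and is unique. Suppose that a Delaunay frame $\pi$ satisfies $\pi\sim g(\pi)$, and let $\pi[i\leftarrow y]$ be an adjacent one. If $y'$ is the partner of $y$, then $g^{-1}(y')$ and $y$ have the same truncated distances to $\pi$. Lemma 5.1 gives $y'=g(y)$, so the adjacent frame also has the same color as its image.

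Starting from $\sigma$, these steps reach every point of $S$. Hence $g(S)\subset Q$.

A point of $Q$ strictly inside the circumsphere of $\sigma'$ would have untruncated distances to all points of $\sigma'$. Its partner would lie strictly inside the circumsphere of $\sigma$. So $\sigma'$ is a Delaunay frame of $Q$, and the same argument gives $g^{-1}(Q)\subset S$. ∎

**Example 5.3** (the factor 2 is sharp). Fix $\lambda<2$ and any $h$. Consider the two sets $\delta\mathbb Z^{n-1}\times A$, where $A\subset\mathbb R$ has either all spacings 1 or alternating spacings $1,1-\delta$. Both have the covering radius $R=\frac12\sqrt{1+(n-1)\delta^2}$. For a small $\delta>0$ we have $\lambda R<1-\delta$, so no short distance joins different layers. The NDDs coincide, although the sets have different densities.

The proof of Theorem 5.2 can be run on a table. The details of the next result are in Appendix A.

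**Theorem 5.4** (reconstruction). *Let $h=n+1$ and $\lambda>2$. From the table of a periodic set with $m$ motif points, a cell and a motif of an isometric set can be found in time $O(m\log m)$.*

To reduce the order, we use Bang's theorem [22]: if finitely many slabs cover a ball, then the sum of their widths is at least its diameter.

**Theorem 5.5** (pairs suffice in every dimension). *Let $S\subset\mathbb R^n$ be a Delone set with $R=R(S)$ and $r=r(S)$. Put $K=\lfloor(14R/r+1)^n\rfloor$ and $J=K^2+K^n$. Let $h=2$ and $T=(0,L)$ with $L>(2J+18)R$. Then any Delone set $Q\subset\mathbb R^n$ with $\mathcal C_T(Q)=\mathcal C_T(S)$ is isometric to $S$.*

*Proof.* Put $\rho=(J+2)R$. By Bang's theorem, any ball of radius $(J+1)R$ has a point farther than $R$ from $J$ given hyperplanes. So any closed ball of radius $\rho$ has a point of $S$ outside these hyperplanes.

Call $a\in S$ a *beacon* for $p\in S$ if $|a-p|\le\rho+2R$ and the points of $S\cap\bar B(p,12R)$ have distinct distances to $a$. A ball of radius $14R$ has at most $K$ points of $S$, so beacons exist by avoiding bisectors. All distances used below are at most $2\rho+14R<L$.

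*Step 1: a beacon gives a local isometry.* Let $a$ be a beacon for $p$, and let $(a,p)\sim(a',p')$. Partners give a bijection
$$\varphi:S\cap\bar B(p,12R)\to Q\cap\bar B(p',12R)\quad\text{with}\quad(a,y)\sim(a',\varphi(y)).$$
The point $\varphi(y)$ is the only point of $Q\cap\bar B(p',12R)$ at distance $|y-a|$ from $a'$.

Let $y,z\in P=S\cap\bar B(p,4R)$. For the states $(a,y)\sim(a',\varphi(y))$, the partner $z'$ of $z$ satisfies $|z'-\varphi(y)|=|z-y|\le8R$ and $|z'-a'|=|z-a|$. So $z'=\varphi(z)$, and $\varphi$ preserves distances on $P$. Since $P$ spans $\mathbb R^n$, the map $\varphi|_P$ extends to a unique isometry $g$. It satisfies $g(a)=a'$ and $g(P)=Q\cap\bar B(p',4R)$.

*Step 2: the same isometry works at the next point.* Let $q\in S$ with $|q-p|\le2R$. Let $G$ be the group of isometries that fix $p$ and preserve $P$, so $|G|\le K^n$. An element of $G$ that fixes the beacon $a$ fixes all points of $P$, so it is the identity.

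Choose $b\in S\cap\bar B(p,\rho)$ outside the bisectors of all pairs in $S\cap\bar B(p,14R)$ and of all pairs $\{a,\gamma(a)\}$ with $\gamma\in G\setminus\{1\}$. Then $b$ is a beacon for both $p$ and $q$. Its partner $b'$ satisfies $(b,p)\sim(b',p')$ and $|b'-a'|=|b-a|$.

Step 1 for $(b,p)$ gives an isometry $g_1$ with $\gamma=g^{-1}g_1\in G$. We have
$$|b-\gamma^{-1}(a)|=|g_1(b)-g(a)|=|b'-a'|=|b-a|,$$
so $\gamma=1$ by the choice of $b$. Hence $(b,q)\sim(g(b),g(q))$.

Step 1 for $(b,q)$ gives an isometry $g_2$. For $y\in S\cap\bar B(p,2R)$, both $g(y)$ and $g_2(y)$ lie in $Q\cap\bar B(g(q),4R)$ at distance $|y-b|$ from $g(b)$, so they coincide. These points $y$ span $\mathbb R^n$, so $g_2=g$.

*Conclusion.* Start from any point with a beacon and a state of $Q$ of the same color. Repeat Step 2 along chains with steps at most $2R$. Then a single isometry $g$ maps $S\cap\bar B(q,4R)$ onto $Q\cap\bar B(g(q),4R)$ for all $q\in S$. These balls cover $\mathbb R^n$, so $g(S)=Q$. ∎

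We now show that pairs cannot be replaced with single atoms, even if each atom sees much more than distances. An *atom-centered scheme with $\nu$ neighbors* starts from a constant feature on all points. In each round, the new feature of $p$ is any function of its old feature and of the following multiset. For every $(y_1,\dots,y_\nu)\in S^\nu$, the multiset records the distance matrix of $p,y_1,\dots,y_\nu$ and the old features of $y_1,\dots,y_\nu$. There is no cutoff and no bound on the number of rounds.

The case $\nu=1$ includes the PDD and all colors of order 1. The case $\nu=2$ includes the SOAP power spectrum, and $\nu=3$ includes the reflection-invariant bispectrum. The PDD of order $\nu$ from [2] uses $\nu$ neighbors.

**Theorem 5.6** (single atoms do not suffice). *For every $n\ge2$, there are non-isometric periodic sets $S_+,S_-\subset\mathbb R^n$ with a common unit cell and the following property. Each motif splits into $n+2$ classes of $2^{n-1}$ points. In every atom-centered scheme with at most $n$ neighbors, the feature of a point depends only on its class and is the same for $S_+$ and $S_-$.*

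In $\mathbb R^3$, these are two crystals with 20 atoms per cell.

*Proof.* *Construction.* Let $E=\{\mathbf 0,e_1,\dots,e_n,\mathbf 1\}\subset\{0,1\}^n$, where $\mathbf 1=(1,\dots,1)$. For $c\in E$ put $I_c=\{1,\dots,n\}$, with one exception: if $n$ is odd, remove $j-1$ from $I_{e_j}$ for each $j$, with indices modulo $n$.

A point $x\in\mathbb Z^n$ has *class* $c\in E$ if $x\equiv c\pmod 2$. For such a point, put
$$s(x)=(-1)^{\sum_{i\in I_c}\lfloor x_i/2\rfloor}.$$
For a sign vector $u\in\{\pm1\}^E$, let $X_u$ consist of the points of each class $c$ with $s(x)=u_c$. This set has the period lattice $4\mathbb Z^n$, with $2^{n-1}$ points of each class per cell. Call $\prod_c u_c$ the *parity* of $u$.

Give $\mathbb R^n$ the Euclidean norm $(\sum\alpha_ix_i^2)^{1/2}$, where the numbers $\alpha_i>0$ are linearly independent over $\mathbb Q$. Let $S_\pm$ be any two sets $X_u$ of parities $\pm1$.

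*Reflections.* For $a\in\mathbb Z$, the reflection $x_i\mapsto2a-x_i$ preserves classes and changes $\lfloor x_i/2\rfloor$ by $a+c_i$ modulo 2. So it maps $X_u$ to another such set. The signs of $u$ are flipped on $A_i$ if $a$ is even, and on $B_i$ if $a$ is odd, where
$$A_i=\{e_i,\mathbf 1\},\qquad
B_i=\begin{cases}\{\mathbf 0\}\cup\{e_j:j\ne i\}&\text{for even }n,\\ \{\mathbf 0\}\cup\{e_j:j\ne i,i+1\}&\text{for odd }n.\end{cases}$$
All these sets have even sizes. Hence the reflections, and the translations by $2\mathbb Z^n$ that they generate, preserve parity.

Fix a point $p$ of class $c$. The $n$ coordinate reflections through $p$ generate a group $G_p$ of order $2^n$. The $i$-th reflection flips $A_i$ if $c_i=0$, and $B_i$ if $c_i=1$. These $n$ sets avoid $c$. We check that they are linearly independent modulo 2.

- For $c=\mathbf 0$, only $A_i$ contains $e_i$.
- For $c=e_j$, only $B_j$ contains $\mathbf 0$, and the remaining sets $A_i$ are independent.
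- For $c=\mathbf 1$, suppose that $\sum_{i\in Z}B_i=0$. Counting $\mathbf 0$ shows that $|Z|$ is even. For even $n$, counting $e_j$ then gives $j\notin Z$. For odd $n$, it shows that $j\in Z$ if and only if $j-1\in Z$. In both cases $Z$ is empty.

Thus $G_p$ acts simply transitively on the $2^n$ sign vectors with $u_c=s(p)$ and a given parity.

*Equal features.* Take points of class $c$ in $S_+$ and $S_-$. After a translation by a vector of $2\mathbb Z^n$, they are the same point $p$. Fix a tuple $y$ of $n$ points of $\mathbb Z^n$. The number of $\gamma\in G_p$ with $\gamma(y)\subset S_\pm$ equals the number of vectors $u$ of parity $\pm1$ with $u_c=s(p)$ and $y\subset X_u$.

The tuple $y$ misses at least one of the $n+1$ classes other than $c$. Flipping the sign of that class shows that the two numbers are equal. So every $G_p$-orbit of $n$-tuples has equally many members in $S_+$ and in $S_-$.

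All members of an orbit have the same classes and the same distance matrix with $p$. By induction on rounds, any point of $S_+$ and any point of $S_-$ of the same class have equal features. Shorter tuples are covered by repeating points.

*Non-isometry.* By the choice of the $\alpha_i$, an isometry $S_+\to S_-$ preserves each $|x_i-y_i|$. So it has the form $x_i\mapsto\pm x_i+b_i$ with $b\in\mathbb Z^n$. After composing with the reflections above, we get a translation by some $b\in\{0,1\}^n$ between sets of opposite parities.

Two classes have $c_i=1$, and $n$ classes have $c_i=0$. For $n\ge3$ this forces $b=0$, which is impossible. For $n=2$, the product of $s$ over the corners of any grid square is 1. So every grid square has an even number of corners in $X_u$ for parity $+1$, and an odd number for parity $-1$. No integer translation changes this property. ∎

## 6. Detecting near-duplicates with guarantees

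This section shows that equal colors for a fine enough rounding force geometric closeness. Here $h=n+1$. The first lemma is proved in Appendix A.

**Lemma 6.1** (fine cuts give a small strain). *Let $S$ be a Delone set with $r(S)\ge r$ and $R(S)\le R$. There are $c_1\in(0,1)$ and $C_1>0$, depending only on $n$ and $R/r$, with the following property. Let $0<\varepsilon\le c_1R$, and let $T$ meet every open subinterval of $(0,11R)$ longer than $\varepsilon$. If a Delone set $Q$ satisfies $\mathcal C_T(Q)=\mathcal C_T(S)$, then a homeomorphism of strain at most $C_1\varepsilon/R$ maps $S$ onto $Q$.*

**Theorem 6.2** (inverse continuity). *Let $\lambda\ge11$, let $S,Q$ be periodic, and put $N=|D(S)\cap[0,L(S)]|$. If $2N\,d(S,Q)\le c_1R(S)$, then a homeomorphism of strain at most $2C_1N\,d(S,Q)/R(S)$ maps $S$ onto $Q$.*

*Proof.* Put $\tau=d(S,Q)$. The case $\tau=0$ follows from Theorems 4.3 and 5.2. Let $\tau>0$. The set $T(\tau)$ contains every $t>0$ with $w_S(t)>\tau$. The other points of $(0,L(S))$ are covered by $N$ intervals of length $2\tau$. Since $\tau$ is admissible, Lemma 6.1 applies with $\varepsilon=2N\tau$. ∎

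Here $N=O(m)$ depends only on $S$, so the cell of $Q$ can be arbitrarily large. Theorems 3.4, 4.3, 4.4, 5.2, 5.4, and 6.2 together prove Theorem 1.4.

A randomly shifted grid, a standard device in locality-sensitive hashing, now lets us search a whole database without comparing all pairs.

**Corollary 6.3** (a database in near-linear time). *Let a database of periodic sets have $m$ motif points in total. Assume that each set $S$ has $r(S)\ge r$, $R(S)\le R$, and at most $N$ distinct distances in $[0,12R]$. For $0<\varepsilon\le c_1R/(8N)$, a randomized algorithm splits the database into buckets in time $O(m\log m)$, with a constant depending on $n$ and $R/r$, so that:*

*(a) any two sets in one bucket are related by a strain of at most $8C_1N\varepsilon/R$;*

*(b) if $Q$ is isometric to an $\varepsilon$-perturbation of $S$, then $S,Q$ share a bucket with probability at least $\frac12$.*

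*Proof.* Put $\Delta=8N\varepsilon$ and $T=(\theta+\Delta\mathbb Z)\cap(0,11R)$ for a uniform $\theta\in[0,\Delta)$. Labels are computed by integer parts. Refine the disjoint union of the graphs from Theorem 3.4, built for these cuts. Then group the sets by their sorted lists of colors. Lemma 6.1 gives (a).

Each distance of $S$ is within $2\varepsilon$ of a cut with probability at most $4\varepsilon/\Delta$, and only distances up to $12R$ can be so close. So, with probability at least $\frac12$, this happens for no distance. The perturbation then preserves all labels, which gives (b). ∎

After $k$ independent runs, a given near-duplicate pair is missed with probability at most $2^{-k}$.

## 7. Discussion

Completeness, continuity, and near-linear time are compatible for all periodic sets with a bounded ratio $R/r$, including highly symmetric ones. Theorems 5.5 and 5.6 also locate the obstacle faced by pointwise invariants. For Delone sets in any dimension $n\ge2$, colors of pairs suffice and colors of single points do not.

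Several limitations remain. The hidden constants grow with $R/r$ and with the dimension, and the algorithms have not been tested on databases. The cutoff in Theorem 5.5 is far from optimized. We reconstruct every value of the invariant but do not give free coordinates on its image. Finite clouds and sets with fewer than $n$ periods are not covered.

The inverse bound loses a factor of order $m$, because the distances of a large crystal may leave only narrow gaps. We do not know whether a near-linear metric can avoid this loss. We also do not know whether atom-centered schemes with four neighbors separate all crystals in $\mathbb R^3$.

## Appendix A. Detailed proofs of Theorem 5.4 and Lemma 6.1

**Proof of Theorem 5.4.**

*Recognizing Delaunay frames.* The table gives $R=L/\lambda$. The matrix $c_0$ tells whether a state is a frame of circumradius at most $R$. For such a frame, every point in its circumball has untruncated distances to all its points, so the rows tell whether the sphere is empty. We thus find all colors of Delaunay frames in time $O(m)$.

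Place one Delaunay frame $\sigma_0$ with a vertex at the origin. This fixes a copy of $S$ by Theorem 5.2. Let $\mathcal G$ be the component of $\sigma_0$ in the adjacency graph of Delaunay frames. Let $\Gamma$ be the group of symmetries of $S$ that preserve $\mathcal G$.

Every component contains an ordering of $\sigma_0$, so there are at most $(n+1)!$ components. Hence $\Gamma$ contains a sublattice of $\Lambda$ of finite index. By Theorem 5.2, two frames of $\mathcal G$ have the same color exactly when they lie in one $\Gamma$-orbit.

*Generating the group.* Run a breadth-first search from $\sigma_0$, locating adjacent Delaunay frames from the rows by Lemma 5.1. Keep a frame if its color is new. Otherwise, record the isometry that takes the kept frame of this color to it.

This gives $O(m)$ kept frames, all within $O(mR)$ of the origin, and $O(m)$ elements of $\Gamma$. The images of the kept frames under the group generated by these elements form a set closed under adjacency. So they exhaust $\mathcal G$. Since $\Gamma$ acts freely on frames, the recorded elements generate $\Gamma$.

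*Finding a cell.* The translations in $\Gamma$ form a lattice $\Lambda'$ of rank $n$. The quotient $\Gamma/\Lambda'$ embeds as a finite subgroup of $\mathrm{GL}_n(\mathbb Z)$, so its order is bounded in terms of $n$. A search over linear parts gives coset representatives as words of bounded length. Schreier's lemma then gives $O(m)$ generators of $\Lambda'$, each of length $O(mR)$.

Choose $n$ independent generators. Nonzero vectors of $\Lambda'$ have length at least $2r(S)$, so the chosen vectors span a sublattice of index $O(m^n)$. In this basis, all generators have rational coordinates whose numerators and common denominator are $O(m^n)$. Continued fractions recover each coordinate in $O(\log m)$ operations. Hermite reduction modulo the common denominator takes $O(\log m)$ operations per generator and gives a basis of $\Lambda'$.

Finally, apply the coset representatives to the points of all kept frames. Reduce the results modulo $\Lambda'$ and remove repetitions by sorting. This gives a motif. ∎

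**Proof of Lemma 6.1.** Scale so that $R=1$. All constants below depend only on $n$ and $r$, and $\varepsilon$ is small in terms of them. By the assumption on $T$, if two numbers have the same label and one is at most 10, then both are short and they differ by at most $\varepsilon$.

*Step 1: $Q$ is separated.* For $q\in Q$, the state $(q,\dots,q)$ has the color of a state of $S$ whose distances are at most $\varepsilon$. That state has the form $(p,\dots,p)$. The points of $Q$ within $r$ of $q$ have distinct partners within $r+\varepsilon<2r$ of $p$. So distinct points of $Q$ are more than $r$ apart.

*Step 2: fat frames.* Call a frame of $S$ *fat* if its volume is at least $1/n!$. Each $p\in S$ belongs to a fat frame in $\bar B(p,3)$. Indeed, choose successive points within distance 1 of $p+2e$, where $e$ is a unit normal to the affine span of the points already chosen. Hence every closed ball of radius 4 contains a fat frame.

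Within a ball of radius 5, any fat frame can be changed into an ordering of any other fat frame $\pi$ by at most $n+1$ replacements. This can be done through frames of volume at least a constant $v>0$.

To see this, let $\sigma$ be the current frame, and take $y\in\pi\setminus\sigma$. If $\sigma\cap\pi$ is nonempty, the distance from $y$ to its affine span is bounded below, because $\pi$ is fat. If it is empty, use the fact that barycentric coordinates sum to 1. In both cases, the barycentric coordinate of $y$ at some point of $\sigma\setminus\pi$ is bounded below in absolute value. Replacing that point with $y$ multiplies the volume by this absolute value.

*Step 3: stable trilateration.* Let $\pi$ be a frame of volume at least $v$ in a ball of radius 5. If the distances in a tuple $\pi'$ are within $\varepsilon$ of those in $\pi$, then $\pi'$ is $O(\varepsilon)$-close to $g(\pi)$ for some isometry $g$. This holds because the Cholesky factor is Lipschitz near any compact set of positive definite Gram matrices.

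Now let $g$ be any isometry with $\pi'$ being $O(\varepsilon)$-close to $g(\pi)$, and let $y$ lie in the ball. If the distances from a point $y'$ to $\pi'$ are within $\varepsilon$ of those from $y$ to $\pi$, then $|y'-g(y)|=O(\varepsilon)$. Indeed, subtracting squared distances gives a linear system with a bounded inverse.

*Step 4: charts.* A *chart* at $x\in\mathbb R^n$ is a map $\varphi:S\cap\bar B(x,5)\to Q$ with two properties for every fat frame $\pi$ and every point $y$ in its domain:

- $\pi\sim\varphi(\pi)$;
- $\varphi(y)$ is the only point of $Q$ whose distances to $\varphi(\pi)$ are within $\varepsilon$ of those from $y$ to $\pi$.

Two charts that agree on a fat frame therefore agree wherever both are defined.

We claim that any relation $\sigma\sim\sigma'$, where $\sigma\subset\bar B(x,5)$ is fat, extends to a chart that is $O(\varepsilon)$-close to an isometry. Take $g$ from Step 3. The partner of each $y$ is $O(\varepsilon)$-close to $g(y)$. By Step 1, it is the only point of $Q$ within $r/2$ of $g(y)$. Call it $\varphi(y)$, so that $\varphi(\sigma)=\sigma'$.

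Let $\pi$ be a frame in the ball with volume at least $v$ and $\pi\sim\varphi(\pi)$. By Step 3, any point of $Q$ whose distances to $\varphi(\pi)$ are within $\varepsilon$ of those from $y$ to $\pi$ is $O(\varepsilon)$-close to $g(y)$. So it equals $\varphi(y)$. In particular, the partner of $y$ for these states is $\varphi(y)$.

Thus the relation $\pi\sim\varphi(\pi)$ survives each replacement in Step 2. By Lemma 3.3(d), it holds for all fat frames in the ball. This proves the claim.

*Step 5: gluing charts.* If $|x-x'|\le1$, then both domains contain a fat frame from $\bar B(x,4)$. So each chart at $x$ has a unique *continuation* at $x'$, meaning a chart that agrees with it on their common domain. If three centers are pairwise within distance 1, then continuation around their triangle is trivial, because all three domains share a fat frame.

Every closed polygonal path in $\mathbb R^n$ can be contracted through such triangles. Hence continuation does not depend on the path. Start from a fat frame of $S$ and a state of $Q$ of the same color. We obtain a map $f:S\to Q$ whose restriction to every closed ball of radius 5 is a chart.

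Let $g_x$ be an isometry that is $O(\varepsilon)$-close to the chart at $x$. For $p\in S$, adjust it so that $g_p(p)=f(p)$. If $|x-x'|\le1$, then $g_x,g_{x'}$ differ by $O(\varepsilon)$ on a fat frame. So their linear parts, and their values at bounded distances from $x$, differ by $O(\varepsilon)$. By chaining, the same holds for $|x-x'|\le4$.

*Step 6: the homeomorphism.* The packing and covering bounds give a smooth partition of unity $(\psi_p)_{p\in S}$ with bounded gradients, where $\psi_p$ is supported in $\bar B(p,2)$ and $\psi_p(p)=1$. Put $F=\sum_p\psi_pg_p$, so $F=f$ on $S$.

On the support of $\psi_q$, the map $F-g_q=\sum_p\psi_p(g_p-g_q)$ has derivative $O(\varepsilon)$. So all singular values of $DF$ are $1+O(\varepsilon)$. Hadamard's theorem states that a $C^1$ map $\mathbb R^n\to\mathbb R^n$ with a uniformly bounded inverse derivative is a diffeomorphism. The bounds on the derivatives of $F$ and $F^{-1}$ now show that $F$ has strain $O(\varepsilon)$.

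It remains to show that $f(S)=Q$. Since $F$ is onto, any $z\in Q$ is within distance 2 of some $f(p)$. Take a fat frame $\pi\subset\bar B(p,3)$ containing $p$. The point $z$ is a neighbor of $f(\pi)$, so it is the partner of some $y\in S$ with $|y-p|\le2+\varepsilon$. The chart at $p$ gives $z=f(y)$. ∎
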